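# Exact critical exponents of the periodic free parafermion Z(N) spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical behaviour of Baxter's non-hermitian $Z(N)$ chain on a ring, at the self-dual point and for every $N\ge3$. We prove that every eigenvalue with real part within $O(1/L)$ of the ground state lies in the spectrum of a $c=1$ compact boson with two explicit velocities. The finite-size, gap and specific heat exponents are exactly $\gamma=2$, $\nu=1$ and $\alpha=0$, and all three amplitudes are obtained. We also prove that every closing bond of complex strength $0<|a|\le1$ gives the same bulk energy, and we compute its defect energy. No assumption is made about Bethe roots or zeros of transfer matrix eigenvalues.

## I. Introduction

Without hermiticity, a single bond can change the bulk properties of a spin chain. A simple example is

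$$H=-\sum_{j=1}^{L-1}\sigma_j\sigma_{j+1}^\dagger-a\,\sigma_L\sigma_1^\dagger-\lambda\sum_{j=1}^L\tau_j ,\tag{1}$$

where $\sigma\tau=\omega\tau\sigma$, $\sigma^N=\tau^N=1$ and $\omega=e^{2\pi i/N}$. The charge $\prod_j\tau_j=\omega^Q$ is conserved. The ground-state energy $E_0$ is the eigenvalue of smallest real part. The gap $G_L$ is the smallest value of $\mathrm{Re}(E-E_0)$ among the other eigenvalues.

At $\lambda=1$, the finite-size correction to $E_0/L$, beyond any surface term, scales as $L^{-\gamma}$. Similarly $G_L\sim L^{-\nu}$, and the specific heat is $\mathcal C_L=-L^{-1}\partial_\lambda^2E_0\sim L^\alpha$. The open chain $a=0$ is solved by free parafermions [1], and has $\gamma=1+2/N$, $\nu=2/N$ and $\alpha=1-2/N$ [2].

Alcaraz and Batchelor [3] found numerically that closing the chain changes both the bulk energy and these exponents. Their data suggested $\gamma\approx2$, $\nu\approx1$ and $\alpha\approx0$ for larger $N$, but gave $\gamma=1.68$ and $\nu=1.08$ for $N=3$. They also observed a common bulk energy for all $a\neq0$. They excluded the Ising universality class and left the correct one open.

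Li, Liu and Batchelor [4] have since given exact spectral equations for finite rings and proved that the ground state is real and simple. Feng and Chen [5] related the boundary sensitivity to a skin effect. Closest to the present work, Liu and Batchelor [6] found numerical evidence for a $c=1$ phase around $\lambda=1$. It has two velocities, a spin scaling dimension $1/2N$ at the self-dual point, and charge gaps with a finite imaginary part. They left a microscopic derivation open. Here we give one at $\lambda=1$, with exact amplitudes.

Put $h=\pi/N$, $\rho=N/(2N-2)$, $b_0=\log N-(1-1/N)\log(N-1)$, and

$$\phi(\theta)=2\,\mathrm{arsinh}\frac{e^{N\theta/2}}2,\qquad W(k)=\sqrt{\frac{2\pi}N}\,\frac{\Gamma(1+k)\,e^{-b_0k}}{\Gamma(1+\frac kN)\,\Gamma(\frac12+\frac k{2\rho})}.\tag{2}$$

We show below that $W(k)=1-\int_0^\infty e^{-ky}q(y)\,dy$ with $q>0$, and that

$$\psi(\theta)=\phi(\theta)-\int_0^\infty q(y)\,\phi(\theta+y)\,dy\tag{3}$$

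has a single real zero $\theta_F$. Define, for $\theta\ge\theta_F$,

$$w_F=\frac{e^{\theta_F}\sin h}{\pi W(1)},\qquad \kappa=\sqrt{\tfrac N2}\,w_F,\qquad w(\theta)=w_Fe^{\theta-\theta_F}\Big[1-\int_0^{\theta-\theta_F}\!e^{-y}q(y)\,dy\Big].\tag{4}$$

The bulk energy and the velocities are

$$e_\infty=-2\kappa-2N\int_{\theta_F}^\infty\frac{w\,d\theta}{1+e^{\phi}},\tag{5}$$

$$v_1=\frac{2\pi w_F}{\psi'(\theta_F)},\qquad v_2=\frac{2\pi w_F}{(1-\rho)\int_0^\infty e^{-\rho y}\psi'(\theta_F+y)\,dy}.\tag{6}$$

**Theorem.** Let $N\ge3$, $\lambda=1$ and $L\to\infty$. In (a)–(c) let $a=1$.

(a) Every sequence of eigenvalues of charge $Q$ with $\mathrm{Re}(E-E_0)=O(1/L)$ has a subsequence along which

$$E=Le_\infty-\frac{2\pi i\kappa m}N+\frac{2\pi}L\Big[v_1\Big(\frac{m^2}{4N}+n-\frac1{24}\Big)+v_2\Big(\frac{m'^2}{4N}+n'-\frac1{24}\Big)\Big]+o\Big(\frac1L\Big),\tag{7}$$

with integers $m\equiv Q \pmod N$, $m'\equiv m\pmod{2N}$ and $n,n'\ge0$. For every integer $m$, the level with $m'=m$ and $n=n'=0$ occurs.

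(b) The exponents are $\gamma=2$ and $\nu=1$, with

$$E_0=Le_\infty-\frac{\pi(v_1+v_2)}{12L}+o\Big(\frac1L\Big),\qquad G_L=\frac{\pi(v_1+v_2)}{2NL}+o\Big(\frac1L\Big).\tag{8}$$

(c) The exponent $\alpha$ is zero, with

$$\lim_{L\to\infty}\mathcal C_L=\frac{e_\infty}4+\frac{Nv_2}{4\pi}+\frac{N^2}4\int_{\theta_F}^\infty\frac{w\,d\theta}{\sinh\phi}>0.\tag{9}$$

(d) For every complex $a$ with $0<|a|\le1$, including the antiperiodic case,

$$\mathrm{Re}\,E_0=Le_\infty-\kappa\log|a|-\int_{\theta_F}^\infty w\log\Big|\frac{e^\phi+a^N}{e^\phi+1}\Big|\,d\theta+O\Big(\frac1L\Big).\tag{10}$$

Extracting conformal data from functional relations by dilogarithms goes back to Klümper and Pearce [8]. The use of analytically continued dilogarithms follows [9]. The relations that arise here are of a type familiar from the XXZ and quantum KdV models [10]. Such calculations usually assume the positions of the zeros. Here they are derived from a bound on the energy.

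## II. Bulk ground-state energy

### A. Functional relations

Put $a=e^\mu$ and $\lambda=e^{\delta/L}$. We use two families of bounded parameters: $\delta=0$ with $\mathrm{Re}\,\mu\le0$, and $\mu=0$ with complex $\delta$. The letters $C,c$ in estimates denote positive constants independent of $L$.

Write $\lambda^{-1/2}H=-\sum_{n=1}^{2L}X_n$, with field and bond terms alternating around the ring. Its eigenvalues are $\hat E=\lambda^{-1/2}E$. Let
$$T(u)=\sum_Su^{|S|}\prod_{n\in S}X_n,$$
summed over subsets of $\mathbb Z_{2L}$ with no two neighbours. Let $T_{\rm cl}$ be the same sum with $X_n$ replaced by the scalar $X_n^N$. The operators $T(u)$ commute [4]. For a joint eigenvalue of charge $Q\in\mathbb Z$, set

$$t_1(z)=e^{-\mu/2-ihQ}z^LT(1/z),\qquad D(z)=(-1)^Qe^{-N\mu/2}z^{NL}T_{\rm cl}(z^{-N}).\tag{11}$$

Let $t_0=1$. Let $t_j(z)$ be the $j\times j$ tridiagonal determinant with off-diagonal entries $1$ and diagonal entries $t_1(e^{ih(2k-j-1)}z)$, $k=1,\dots,j$. The closure relation of the $\tau_2$ model [7], specialized to this chain in [4], reads $t_N-t_{N-2}=D$.

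Write $z=e^\theta$ and $f^\pm(\theta)=f(\theta\pm ih)$. Jacobi's determinant identity then gives

$$t_j^+t_j^-=Y_j,\qquad Y_j=\begin{cases}1+t_{j-1}t_{j+1},&1\le j\le N-2,\\ 1+Dt_{N-2}+t_{N-2}^2,&j=N-1.\end{cases}\tag{12}$$

The extreme coefficients of $T$ give

$$t_1=e^{-\mu/2-ihQ}z^L(1-\hat E/z+\cdots),\qquad t_1|_{z=0}=2\cosh\vartheta,\qquad \vartheta=\tfrac12(\delta-\mu)+ihQ.\tag{13}$$

A $2\times2$ transfer matrix evaluates $T_{\rm cl}$. For $\delta=0$,
$$(-1)^Qe^{N\mu/2}D=\frac{e^{L\phi}(e^\phi+a^N)+e^{-L\phi}(1+a^Ne^\phi)}{e^\phi+1}.$$
For $\mu=0$, we have $(-1)^QD=2\cosh L\phi_\delta$ with $2\cosh\phi_\delta=z^N+2\cosh(N\delta/2L)$. Replacing the couplings by their moduli shows that $|D(z)|\le Ce^{L\phi(\log|z|)}$ for all $z$. Near the half-line $\theta\ge\theta_F$,

$$\begin{gathered}\log D=L\phi+\beta+\beta_1/L+O(e^{-N\theta}/L^2),\\ \beta=-\frac{N\mu}2-i\pi m+\log\frac{e^\phi+a^N}{e^\phi+1},\qquad \beta_1=\frac{N^2\delta^2}{8\sinh\phi}.\end{gathered}\tag{14}$$

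Here $m\equiv Q\pmod2$ labels the branch of the logarithm.

Let $s(\theta)=N/[4\pi\cosh(N\theta/2)]$, which has mass $\frac12$. For real $\theta$, the Poisson–Jensen formula for $u_j=\log|t_j|$ is

$$u_j=s*\log|Y_j|-Z_j,\qquad Z_j(\theta)=\sum_\zeta\mathrm{artanh}\frac{\cos(N\,\mathrm{Im}\,\zeta/2)}{\cosh(N(\theta-\mathrm{Re}\,\zeta)/2)}.\tag{15}$$

The sum runs over zeros of $t_j$ in the strip $|\mathrm{Im}\,\theta|\le h$. Let $\mathcal N_j(u)$ be $\log Y_j$ with $t_l$ replaced by $e^{u_l}$ and $D$ by $|D|$. Then every eigenvalue satisfies $u\le s*\mathcal N(u)$.

Define a matrix $A$ by $(Au)_j=u_{j-1}+u_{j+1}$ for $j\le N-2$, with $u_0=0$, and $(Au)_{N-1}=2u_{N-2}$. Its largest eigenvalue is $2\cos\rho h$. The right eigenvector is $p_j=\sin j\rho h$. The left eigenvector is $\bar p_j=2p_j$ for $j\le N-2$, with $\bar p_{N-1}=1$. Thus $P_0=s*A$ is a strict contraction in the norm $\sup|u_j|/p_j$.

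The Jacobian of $\mathcal N$ lies entrywise between $0$ and $A$. This gives a *comparison principle*: if $u\le s*\mathcal N(u)$, $f\ge s*\mathcal N(f)$ and $u-f$ is bounded above, then $u\le f$. Indeed $(u-f)_+\le P_0(u-f)_+$.

For $\lambda=1$ and $a\ge0$, the ground state is real, neutral, algebraically simple and strictly lowest in real part [4]. Its polynomials $t_j$ are real, since reflection combined with complex conjugation commutes with $T(u)$ for real $u$.

For $a>0$ these polynomials are also *regular*: positive for $z\ge0$ and free of zeros in $|\arg z|\le h$. To see this, note that the monic polynomials $a^{j/2}t_j$ are continuous in $a\ge0$. At $a=0$ they are products of rotated copies of $\prod_k(z+\epsilon_k)$ with $\epsilon_k>0$ [1], so their zeros have $|\arg z|\ge2h$. While regularity holds, (12) gives $|t_j|\ge1$ on the boundary of the sector, so no zero can enter.

Write $t^0$ for the ground state at $a=1$. Then $\log t^0=s*\mathcal N(\log t^0)$. Applying the comparison principle on each ray, every eigenvalue with $\delta=0$ and $a^N=1$ satisfies

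$$|t_j(z)|\le t_j^0(|z|).\tag{16}$$

### B. Periodic boundary conditions

We next construct the bulk limit of $L^{-1}\log t_j$. Let $\mathcal G_{jl}$ be the Green function of the system $g_j=s*(g_{j-1}+g_{j+1}+S_j)$ with $g_0=g_N=0$. It is symmetric, and for $j\le l$ its Fourier transform is
$$\frac{\sinh jhk\,\sinh(N-l)hk}{\sinh hk\,\sinh\pi k}.$$
It is positive and $O(e^{-|\theta|})$, and $\mathcal G_{1l}\sim\pi^{-1}\sin(lh)\,e^{-\theta}$ as $\theta\to\infty$.

The even kernel $K=\mathcal G_{N-2,N-1}$ has mass $1-2/N$. The reflection formula for $\Gamma$ gives
$$1-\int K(\theta)e^{k\theta}d\theta=W(k)W(-k).$$
In $\mathrm{Re}\,k\ge0$, $W$ is analytic, has no zeros and tends to $1$. By uniqueness of the Wiener–Hopf factorization, $q$ is the ladder-height density of the defective random walk with steps $K$ [11]. In particular $0<q\le Ce^{-y}$.

Since $W(-\rho)=0$, the renewal theorem [11] gives $r(y):=\sum_{n\ge1}q^{*n}(y)\sim r_\infty e^{-\rho y}$ with $r_\infty>0$. Define $Vf(\theta)=f(\theta)+\int_0^\infty r(y)f(\theta+y)\,dy$. Then

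$$V\psi=\phi,\qquad V1=\sqrt{N/2},\qquad Vf-K*Vf=f-q*f.\tag{17}$$

Both $\phi$ and $\phi'=N\tanh(\phi/2)$ are strictly log-concave. Hence $\psi/\phi$ and $\psi'/\phi'$ have positive derivatives. The first ratio is negative near $-\infty$, because $N/2>\rho$, and tends to $\sqrt{2/N}$ at $+\infty$. So $\psi$ has one zero $\theta_F$. On $[\theta_F,\infty)$, $\psi'$ is positive and increases to $\sqrt{2N}$.

Following a construction from optimal stopping [12], put
$$U=V\psi_+,\qquad \varepsilon=K*U-\phi,$$
where $\psi_\pm=\max(\pm\psi,0)$. By (17), $\varepsilon=V\psi_-$ for $\theta<\theta_F$ and $\varepsilon=q*\psi_+-\psi_+$ for $\theta>\theta_F$. Thus $U=\max(K*U,\phi)$, the function $U$ is convex, $\varepsilon'(\theta_F)=-\psi'(\theta_F)$, and

$$\varepsilon\ge c\min(e^{\rho\theta},\theta_F-\theta)\quad(\theta<\theta_F),\qquad \varepsilon\le-c(\theta-\theta_F)\quad(\theta>\theta_F).\tag{18}$$

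As $\theta\to-\infty$, $U\sim\hat Ue^{\rho\theta}$ with $\hat U=r_\infty\int_{\theta_F}^\infty\psi e^{-\rho\theta}d\theta$.

The bulk profile is $F_j=\mathcal G_{j,N-1}*U$. It satisfies $F_j\sim p_j\hat Ue^{\rho\theta}/\cos\rho h$ at $-\infty$, and $F_j-j\theta\to0$ at $+\infty$.

Let $\chi$ be the indicator of $\theta<\theta_F$, and let $\mathbf e$ be the last unit vector. Let $A_\chi$ be $A$ with the entry $2$ replaced by $1+\chi$, and put $P=s*A_\chi$. Then

$$F=PF+s*[(1-\chi)\phi\,\mathbf e].\tag{19}$$

We need the kernel $R(\theta,\theta')$ of $\sum_{n\ge0}P^ns$. It is bounded by the corresponding kernel $R_0(\theta-\theta')$ for $P_0$, whose Fourier transform is $(2\cosh hk-A)^{-1}$. The poles nearest the real axis are $\pm i\rho$, followed by $\pm3i\rho$. Using $\bar p\cdot p=N-1$,

$$R_0(\theta)_{jl}=\frac{\rho\,p_j\bar p_l}{\pi\sin\rho h}e^{-\rho|\theta|}+O(e^{-3|\theta|/2}).\tag{20}$$

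The two resolvent identities relating $R$ to $\mathcal G$ show that $e^\theta R_{1l}(\theta,\theta')$ is at most $C(e^{\rho\theta'}+e^{\theta'})$ and converges as $\theta\to\infty$. The limit $w_l(\theta')$ solves

$$w_l=\pi^{-1}\sin(lh)\,e^\theta+\mathcal G_{N-2,l}*(\chi w_{N-1}).\tag{21}$$

By (17), $w_{N-1}$ equals $w_FV(\chi e^{\theta-\theta_F})$ for $\theta<\theta_F$, and equals $w$ for $\theta\ge\theta_F$. It follows that $\int\chi w_{N-1}=\kappa$ and $w_l\asymp e^{\rho\theta}+e^\theta$. As $\theta\to-\infty$,

$$w_l\sim\hat w\,\bar p_le^{\rho\theta},\qquad \hat w=\frac{w_Fr_\infty e^{-\rho\theta_F}}{1-\rho},\qquad\text{so that}\qquad v_2=\frac{2\pi\hat w}{\rho\hat U}.\tag{22}$$

For any function $\beta=\beta_\infty+O(e^{-N\theta})$, let $b=R[(1-\chi)\beta\,\mathbf e]$. This is $O(e^{\rho\theta})$ at $-\infty$. Subtracting the constant vector $j\beta_\infty/N$ changes the source to $(1-\chi)(\beta-\beta_\infty)-2\chi\beta_\infty/N$. Hence

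$$b_1=\frac{\beta_\infty}N-\mathcal E[\beta]e^{-\theta}+o(e^{-\theta}),\qquad \mathcal E[\beta]=\frac{2\kappa}N\beta_\infty-\int_{\theta_F}^\infty w\,(\beta-\beta_\infty)\,d\theta.\tag{23}$$

Differentiating (19) shows that $F'$ is the response to $\beta=\phi'$. Therefore $F_1=\theta-e_\infty e^{-\theta}+o(e^{-\theta})$, with $e_\infty$ as in (5).

From now on $\beta$ is the function in (14), and we write
$$\mathcal E_m=\mathcal E[\beta]=-\kappa(\mu+2ihm)-\int_{\theta_F}^\infty w\log\frac{e^\phi+a^N}{e^\phi+1}\,d\theta,\qquad \eta_m=b_{N-2}(\theta_F)-\beta(\theta_F).$$
For constant $\beta$, (17) gives $b_{N-2}=\sqrt{2/N}\,\beta\,V(1-\chi)$ on $\theta<\theta_F$, so that $\eta_m=-\sqrt{2/N}\,\beta$. By linearity, $\eta_m=\eta_0+i\pi m\sqrt{2/N}$ in general.

### C. General boundary conditions

Put $\bar F=LF+\mathrm{Re}\,b$ and $\mathcal N_0(u)=A_\chi u+(1-\chi)(L\phi+\mathrm{Re}\,\beta)\mathbf e$, so that $\bar F=s*\mathcal N_0(\bar F)$. Suppose that $u\ge\bar F-1$ everywhere and $u_{N-2}\le\bar F_{N-2}+1$ for $\theta>\theta_F$. Then (14) and (18) give, in each component,

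$$\mathcal N(u)\le\mathcal N_0(u)+\Omega,\qquad \Omega=C\Big[\chi e^{-cLe^{\rho\theta}}+e^{-cL|\theta-\theta_F|}+(1-\chi)\frac{e^{-N\theta}}L\Big].\tag{24}$$

Here $\int(e^{\rho\theta}+e^\theta)\,\Omega\,d\theta=O(1/L)$. With $\varpi(\theta)=1/(Le^{\rho\theta})$, it follows that $R\Omega\le C\min(1,\varpi)$.

For large $L$, the function $f=\bar F+R\Omega$ therefore satisfies
$$f=s*(\mathcal N_0(f)+\Omega)\ge s*\mathcal N(f).$$
By comparison, $u\le f$ for every eigenvalue. The coefficients of $e^{-\theta}$ in $u_1$ and $f_1$ give

$$\mathrm{Re}\,\hat E\ge Le_\infty+\mathrm{Re}\,\mathcal E_0-C/L.\tag{25}$$

This is the lower bound in (10). The same argument on an arbitrary ray, with $|D|$ replaced by $Ce^{L\phi}$, gives

$$\log|t_j(z)|\le LF_j(\log|z|)+C\le C(1+L|z|^\rho).\tag{26}$$

For the periodic ground state $D\ge e^{L\phi}$, so $LF\le s*\mathcal N(LF)$. Comparison then gives $E_0\le Le_\infty$.

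## III. Leading finite-size corrections

**Proposition.** Let $L\to\infty$ with convergent parameters $\mu,\delta$. Consider eigenvalues of charge $Q$ with $\mathrm{Re}\,\hat E\le Le_\infty+\mathrm{Re}\,\mathcal E_0+O(1/L)$. Along a subsequence, $L(\hat E-Le_\infty-\mathcal E_m)$ converges to

$$x=-\int_{\theta_F}^\infty w\beta_1\,d\theta-\frac{v_1}{2\pi}\Big(\frac{\pi^2}6+\frac{\eta_m^2}2-4\pi^2n\Big)-\frac{v_2}{2\pi}\mathcal A,\tag{27}$$

$$\mathcal A=\frac{\pi^2}6+N\Big(\frac{\delta-\mu}2+ihm'\Big)^2-4\pi^2n'.\tag{28}$$

Here $m\equiv Q\pmod N$, $m'\equiv m\pmod{2N}$, $n\ge0$ and $n'$ are integers. For regular solutions all four vanish.

The proof occupies this section. We pass to subsequences freely.

### A. Location of the zeros

Let $d=f-u\ge0$ and $\tilde d=\min(d,1)$. The hypothesis says that $\lim_{\theta\to\infty}e^\theta d_1\le C/L$.

Since $u\le f-\tilde d$, and (24) applies to $f-\tilde d$, the function
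$$\Xi=\mathcal N_0(f-\tilde d)+\Omega-\log|Y|$$
is nonnegative. By (15),
$$d=P\tilde d+J,\qquad J=s*\Xi+Z\ge0.$$
Hence $\tilde d=P\tilde d+M$ with $M=\min(J,1-P\tilde d)\ge0$. Iteration gives $P\tilde d=R(A_\chi M)$.

Multiply the first component by $e^\theta$ and let $\theta\to\infty$. Since $P\tilde d\le d$, Fatou's lemma gives
$$\int(e^{\rho\theta}+e^\theta)M_j\,d\theta\le C/L\quad\text{for all }j.$$
Then (20) gives $P\tilde d\le C\varpi$. So $M\ge\min(J,\frac12)$ on the half-line $\varpi\le\varpi_0$, where $\varpi_0$ is a small constant. The rest of this subsection concerns that half-line, and its constants do not depend on $\varpi_0$.

Replace $\mathrm{artanh}\,x$ by $x$ in $Z$. This produces $J_0\le J$ with $|J_0'|\le NJ_0/2$. The integral bound on $M$ therefore becomes the pointwise bound $J_0\le C\varpi$. Taking $\theta=\mathrm{Re}\,\zeta$ shows that every zero $\zeta$ in the strip lies within $C\varpi(\mathrm{Re}\,\zeta)$ of its edge.

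After decreasing $\varpi_0$, the arguments of $\mathrm{artanh}$ in (15) stay away from $1$. So $J\le CJ_0$, and
$$\log|t_j|=LF_j+O(1).$$

There are no zeros with $|\mathrm{Im}\,\theta|\le h/2$. Harnack's inequality and (26) bound the gradient of $\log|t_j|$ by $C/\varpi$ for $|\mathrm{Im}\,\theta|\le h/4$. The last estimate thus persists within $C\varpi$ of the real axis.

If $t_j(\zeta)=0$ in the strip, then $Y_j$ vanishes at a point $\zeta\mp ih$ within that distance of the axis. For small $\varpi_0$, all $|t_l|$ are large there. By (12) and (18), this forces
$$j=N-1,\qquad \zeta=\theta_F\pm ih+O(1/L).$$

Finally, near $\theta_F$, any limit of the harmonic functions $L^{-1}\log|t_{N-2}|$ equals $F_{N-2}$ on the real axis. Off the axis it is at most $F_{N-2}(\mathrm{Re}\,\theta)$, by (26), so its normal derivative vanishes. The Cauchy–Riemann equations give $L^{-1}(\log t_{N-2})'\to F_{N-2}'$.

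### B. The two edges

By (26), the polynomials $t_j(L^{-1/\rho}z)$ converge to entire functions $t_j^\infty$. These solve (12) with the constant $D=2\cosh N\vartheta$. Indeed $D$ is bounded on the disc $|z|\le L^{-2/N}$, which for $N\ge3$ is much larger than $L^{-1/\rho}$. For the limit functions, $\theta$ denotes the correspondingly shifted variable.

The gradient bound gives $\log|t_j^\infty|\ge ce^{\rho\,\mathrm{Re}\,\theta}$ in a thin half-strip along the positive real axis. By (12), the $t_j^\infty$ have no zeros in a half-strip of half-width greater than $h$. Place a vertical cut $\mathrm{Re}\,\theta=\theta_c$ at a fixed shifted position far inside it.

On the cut, choose bounded logarithms $\ell_j$ of $t_j$ such that $\ell^++\ell^--A\ell$ is small. For the first $N-2$ components this is done by choosing $\ell_2,\dots,\ell_{N-1}$ in turn. A remaining term $2\pi ik$ in the last component is removed by $\ell_j\to\ell_j-i\pi jk$. This amounts to replacing $Q$ by $Q+kN$.

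Near $\theta_F$, use the variable $\xi=L\psi'(\theta_F)(\theta-\theta_F)$. By Sec. III A, $D/t_{N-2}\to e^{\xi-\eta}$ for some $\eta$. The zeros of $Y_{N-1}$ at bounded $\xi$ are therefore simple, and each belongs to exactly one of $t_{N-1}^\pm$.

Deform the real axis into a curve $\Gamma$ that passes below the zeros of $t^+_{N-1}$ and above those of $t^-_{N-1}$. It can be taken fixed in the $\xi$ plane and real for large $|\xi|$. Then $\ell_{N-1}$ continues analytically between $\Gamma-ih$ and $\Gamma+ih$.

To the right of $\theta_F$, the function $\ell_{N-1}^++\ell_{N-1}^--\ell_{N-2}$ approaches one branch of $\log D$. This fixes $m$ in (14). It also fixes $\eta=\lim(\ell_{N-2}-\log D)(\theta_F)$, which is finite because $\Gamma$ is fixed. The gradient bound gives $m=O(L)$.

For $\theta>\theta_c$, define $g=\ell-LF-b$, and define $S=O(\Omega)$ by
$$\ell^++\ell^-=A_\chi\ell+(1-\chi)(L\phi+\beta)\mathbf e+S.$$
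Set $g=S=0$ for $\theta<\theta_c$. Apply Cauchy's formula with kernel $1/\sinh(N(\theta'-\theta)/2)$ to $\ell$ on the half-strip. This gives
$$g=Pg+s*S+B,\qquad B=O(e^{-N|\theta-\theta_c|/2}).$$
For $\theta>\theta_c$, the term $B$ contains the integral over the cut and the omitted tail of $s*A(LF+b)$. Contraction then bounds $g$ uniformly, which gives the estimate for $\theta<\theta_c$. The detour along $\Gamma$ is counted in $S$ as a point mass at $\theta_F$, with error $O(L^{-2})s(\theta-\theta_F)$.

It follows that $g=B+R(S+A_\chi B)=O(\varpi)$. At $\theta_F$ this gives $\eta=\eta_m+o(1)$, so $m$ is bounded and may be taken constant. As $\theta\to\infty$, the constant terms of $g_1$ give $m\equiv Q\pmod{2N}$ for the adjusted $Q$. The terms in $e^{-\theta}$ give

$$\hat E-Le_\infty-\mathcal E_m=-\sum_l\int w_l\,(S+A_\chi B)_l\,d\theta+O(L^{-2}).\tag{29}$$

Multiply by $L$. By dominated convergence there are three contributions. The term $\beta_1/L$ in (14) produces the first term of (27).

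*The edge at $\theta_F$.* The mass of $S_{N-1}$ there, multiplied by $L\psi'(\theta_F)$, tends to
$$\lim_{X\to\infty}\Big[\int_{\Gamma}^{X}\log(1+e^{\xi-\eta})\,d\xi-\int_0^X(\xi-\eta)\,d\xi\Big]=\frac{\pi^2}6+\frac{\eta^2}2-4\pi^2n.$$
To evaluate this, integrate by parts and move $\Gamma$ to the line $\mathrm{Im}(\xi-\eta)=0$, which gives the first two terms. Each pole $\xi-\eta=\pm i\pi(2k+1)$, $k\ge0$, that is crossed contributes $-4\pi^2(k+\frac12)$. By our choice of branch, equally many upper and lower poles are crossed. So $n$ is a nonnegative integer, and it vanishes only if no pole is crossed. Multiplication by $-w_F/\psi'(\theta_F)$ gives the second term of (27).

*The edge at $\theta_c$.* In the shifted variable, $g$, $S$ and $B$ converge, and the limits satisfy $g=B+R_0*(S+AB)$. By (20), as $\theta\to\infty$,

$$\ell_j^\infty=p_j\Big(\frac{\hat Ue^{\rho\theta}}{\cos\rho h}+Ie^{-\rho\theta}\Big)+O(e^{-\theta}),\qquad I=\frac\rho{\pi\sin\rho h}\int e^{\rho\theta}\,\bar p\cdot(S+AB)\,d\theta.\tag{30}$$

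Applying Cauchy's formula to the remainder, first on the real axis and then on nearby horizontal lines, extends (30) beyond $|\mathrm{Im}\,\theta|=h$. By (22), the contribution to (27) is $-v_2\mathcal A/2\pi$, where
$$\mathcal A=\pi\hat UI\sin\rho h.$$
It remains to prove (28).

### C. The dilogarithm identity

Drop the superscript $\infty$. Put $\Phi=N\vartheta$, $\ell_0=\ell_N=0$, $y_j=\ell_{j-1}+\ell_{j+1}$ and $\Lambda_j=\ell_j^++\ell_j^-$. Split $\Lambda_{N-1}=\Lambda_++\Lambda_-$, with $e^{\Lambda_\pm}=1+e^{y_{N-1}\pm\Phi}$.

The function
$$\mathcal L(\Lambda)=\int_0^\Lambda\frac{x\,dx}{1-e^{-x}}-\frac{\pi^2}6$$
is well defined modulo $4\pi^2$. If $e^\Lambda=1+e^y$, then $d\mathcal L=\Lambda\,dy$ and $\mathcal L(\Lambda+2\pi i)\equiv\mathcal L(\Lambda)+2\pi i(y+i\pi)$.

Take continuous logarithms on the segment $[\theta-ih,\theta+ih]$ and define

$$\mathcal A(\theta)=\sum_{|j-l|=1}\Big[\int_{\theta-ih}^\theta\ell_j^+\,d\ell_l+\ell_j\ell_l^-\Big]-\sum_{j\le N-2}\mathcal L(\Lambda_j)-\mathcal L(\Lambda_+)-\mathcal L(\Lambda_-)+\Phi^2.\tag{31}$$

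Move $\theta$ along a generic horizontal line close to the real axis. Then $\mathcal A(\theta)$ is constant modulo $4\pi^2\mathbb Z+4\pi i\Phi\mathbb Z$, for three reasons.

1. The choice of branches is immaterial. Under $\ell_j\to\ell_j+2\pi i$, the double sum and the dilogarithms both change by $4\pi iy_j$. A different splitting of $\Lambda_{N-1}$ changes $\mathcal A(\theta)$ by a multiple of $4\pi i\Phi$.
2. Away from zeros, the double sum and the dilogarithms both have derivative $\sum_j\Lambda_jy_j'$.
3. When the segment crosses a zero $\zeta$ of $t_j$, the function $\Lambda_j$ jumps by some $2\pi ik$. The double sum jumps by $2\pi ik[y_j(\theta)-y_j(\zeta\mp ih)]$. Since $Y_j(\zeta\mp ih)=0$, the last value is $i\pi$ modulo $2\pi i$, or $i\pi\mp\Phi$ when $j=N-1$. This matches the jump of the corresponding dilogarithm. Simultaneous crossings may be treated one at a time, because $t_j^\pm$ and $t_l$ have no common zero when $|j-l|=1$.

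As $\mathrm{Re}\,\theta\to+\infty$, we have $\mathcal L(\Lambda)=\Lambda^2/2+o(1)$. Insert (30) and use
$$\sum_{|j-l|=1}p_jp_l=(N-1)\cos\rho h,\qquad \tfrac12\sum_{j\le N-2}(Ap)_j^2+p_{N-2}^2=(N-1)\cos^2\rho h.$$
The growing terms cancel, and $\mathcal A(\theta)\to\pi\hat UI\sin\rho h=\mathcal A$.

As $\mathrm{Re}\,\theta\to-\infty$, the functions approach the constant solution
$$t_j=\frac{\sinh(j+1)\vartheta}{\sinh\vartheta},\qquad \Lambda_\pm=\ell_{N-1}\pm(N-1)\vartheta.$$
Along this family, (31) has differential $(2\Phi-\Lambda_++\Lambda_-)\,d\Phi=2N\vartheta\,d\vartheta$. For $\vartheta\to+\infty$ we have $\ell_j=j\vartheta+o(1)$ and $\Lambda_-\to0$, which fixes the constant of integration. The value of (31) is therefore $\pi^2/6+N\vartheta^2$.

This remains true if some $t_j$ vanishes at $z=0$. Its neighbours $t_l$ do not vanish, and $\ell_j$ diverges only like $\log z$. The dilogarithms at node $j$ tend to $-\pi^2/3$. The divergent logarithm enters the double sum as $2\ell_l\ell_j$ and the dilogarithms at node $l$ as $\Lambda_l\ell_j$, and these terms cancel. So the limit is independent of how $t_j$ tends to zero, and it equals the limit along nearby constant solutions.

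Thus $\mathcal A=\pi^2/6+N(\vartheta+2\pi ik)^2-4\pi^2n'$ for some integers $k,n'$. This is (28) with $m'=m+2Nk$. For a regular solution, $\Gamma$ is the real axis, all logarithms are real on it, and no zero is crossed. Hence $m=m'=n=n'=0$. ∎

Applied to the periodic ground state, the Proposition gives the first formula in (8).

## IV. Gap exponent

### A. Isolation of the ground state

**Lemma.** If $\delta=0$ and $a^N=1$, then $\mathrm{Re}\,\mathcal A\le\pi^2/6$. If also $\mu=0$, $m=n=0$ and $\mathcal A=\pi^2/6$, then the eigenvalue is the ground state for large $L$.

*Proof.* Let $t^{0,\infty}$ be a limit of the ground state along the same subsequence. By (16), $d_j=\log|t_j^{0,\infty}/t_j^\infty|\ge0$ on the real axis. Comparing the expansions (30) gives the first claim.

In the case of equality, $d=O(e^{-\theta})$. For any $\epsilon>0$ and large $X$, the limit of (15) gives $d\ge(1-\epsilon)P_0(1_{\theta>X}\,d)$. Fix $\rho'\in(\rho,1)$ and let $\Theta=(e^{\rho'(\theta-X)}-1)_+$. Then
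$$2\cos(\rho h)\,s*\Theta\ge k_0\Theta,\qquad k_0=\frac{\cos\rho h}{\cos\rho'h}>1.$$
Hence $\int\Theta\,\bar p\cdot d\ge(1-\epsilon)k_0\int\Theta\,\bar p\cdot d$. For small $\epsilon$ this forces $d=0$ on $\theta>X$.

Equality in (16) on this half-line makes the angular derivative of $|t_j^\infty|$ vanish, so the phase of $t_j^\infty$ is constant there. By (30), $t^\infty=t^{0,\infty}$.

Since also $m=n=0$, the polynomials $t_j$ have no zeros in $|\arg z|\le h$ for large $L$. The bound $g=O(\varpi)$ shows that $\Delta_j=\log(t_j/t_j^0)$ tends to zero uniformly on the real axis. Equation (12) then gives $|\Delta|\le(1+o(1))P_0|\Delta|$, so $\Delta=0$. ∎

### B. Continuation in the boundary coupling

Take $\delta=0$, fix $m$, and consider the scaled eigenvalues $L(E-Le_\infty-\mathcal E_m)$. At each $\mu$, their finite limit points form a closed set. It is countable by the Proposition, even when $\mu$ is approached along a sequence $\mu_L$.

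There is thus a square grid of arbitrarily small mesh that avoids this set. In any bounded region, the grid also avoids the scaled spectrum for all large $L$ and all nearby $\mu$. Continuous eigenvalue branches along a path in $\mu$ are therefore asymptotically equicontinuous while they stay bounded. A subsequence converges to a continuous function $x(\mu)$ with values of the form (27).

Let the path lie in $\mathrm{Re}\,\mu<0$, except possibly at its ends. Subtract from $x(\mu)$ the value of (27) for $m'=m$ and $n=n'=0$. What remains is $iv_2(m'-m)\mu/2$ plus a real number from a fixed countable set. Continuity of the imaginary part makes $m'$ constant. Continuity of the real part then makes $v_1n+v_2n'$ constant. So a branch that starts bounded stays bounded, and it follows a single formula (27) along the whole path.

*Existence.* Start from the periodic ground state and move first along the negative real $\mu$ axis. The solution is regular there, so $m=m'=n=n'=0$. Continuing to any $\mu$ with $\mathrm{Re}\,\mu\le0$ gives an eigenvalue $Le_\infty+\mathcal E_0+O(1/L)$. Together with (25), this proves part (d).

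At $\mu=2ihk$, this eigenvalue is the level (7) with $m=m'=k$ and $n=n'=0$. It belongs to the neutral sector of the chain with $a=\omega^k$. That sector is isospectral to the sector $Q=k$ of the periodic chain. Indeed, once the central products $\prod X_{2j}$ and $\prod X_{2j-1}$ are fixed, the relations among the $X_n$ define a full matrix algebra of size $N^{L-1}$. The duality $X_n\to X_{n+1}$ exchanges these products and preserves $H$.

*The sign of $n'$.* Take any level at $\mu=0$ and continue it into $\mathrm{Re}\,\mu<0$, which determines $m'$. Then continue it to $\mu=2ihm'$, where the square in (28) vanishes.

Apply the Proposition afresh at this endpoint. There $\mathcal A\equiv\pi^2/6$ modulo $4\pi^2$, and $\mathcal A\le\pi^2/6$ by the Lemma. So the constant $v_1n+v_2n'$ can be written with both integers nonnegative. This proves part (a).

### C. The first gap

By the Lemma, no excited eigenvalue tends to the ground-state level. In units of $2\pi/L$, every other level in (7) has a real gap of at least
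$$\min\Big\{\frac{v_1+v_2}{4N},\,v_1,\,v_2\Big\}.$$
The first value is attained for $Q=\pm1$. To finish part (b), we show that $1/(4N-1)<v_2/v_1<4N-1$.

Since $\psi'$ increases to $\sqrt{2N}$, equation (6) gives
$$\frac{\sqrt{N/2}\,\psi'(\theta_F)}{N-2}\le\frac{v_2}{v_1}\le\frac N{N-2}.$$
This settles the upper bound. By convexity, $U'\le\phi'(\theta_F)$ to the left of $\theta_F$, while $U'\le N$ to the right. Therefore
$$\psi'(\theta_F)=(\phi'-K*U')(\theta_F)\ge2-\frac{N+2}{e^{\phi(\theta_F)}+1}.$$

To bound $\theta_F$ from below, use $1+z^N<e^\phi<2+z^N$ and
$$K*\log(1+z^N)=\log\frac{1+z^N}{1-2z\cos h+z^2}.$$
Wherever the last fraction is at least $e^\phi$, we have $\varepsilon>0$ and hence $\log z<\theta_F$. This condition holds at the following points.

| Case | Point | Resulting bound |
|---|---|---|
| $N=3$ | $z=(\sqrt5-1)/2$, where $e^\phi=1+z$ | $\psi'(\theta_F)>0.09$ |
| $N=4$ | $z^4=2$ | $\psi'(\theta_F)>1/2$ |
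| $N\ge5$ | $z^N=N$ | $\psi'(\theta_F)>1$ |

In each case $v_2/v_1>1/(4N-1)$, which proves part (b).

## V. Specific heat exponent

Now take $\mu=0$ and vary $\delta$. Draw a small circle about the ground-state limit of $L(\hat E-Le_\infty)$ at $\delta=0$, with no other level on or inside it. By the Proposition, the circle avoids the scaled spectrum for all large $L$ and all $\delta$ in a disc independent of $L$. By the Lemma and the simplicity of $E_0$, it encloses exactly one eigenvalue $x_L(\delta)$.

The functions $x_L$ are analytic and uniformly bounded. Any limit takes values in the countable family (27) with $m=0$, and so coincides with one member of that family. All members are quadratic in $\delta$ with the same leading coefficient. Hence
$$x_L''(0)\to-\frac{Nv_2}{4\pi}-\frac{N^2}4\int_{\theta_F}^\infty\frac{w\,d\theta}{\sinh\phi}.$$

Since $E=\lambda^{1/2}\hat E$ and $\delta=L\log\lambda$, we have exactly
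$$\mathcal C_L=\frac{E_0}{4L}-x_L''(0).$$
This gives the limit (9). The bound $\psi'\le\sqrt{2N}$ implies $v_2\ge2\pi\kappa/(N-2)$. With (5), the limit is therefore at least $\kappa/(N-2)>0$. This proves part (c) and completes the proof of the Theorem. ∎

## VI. Summary and discussion

The self-dual ring has $\gamma=2$, $\nu=1$ and $\alpha=0$ for all $N\ge3$. The estimates $\gamma=1.68$ and $\nu=1.08$ for $N=3$, and $\gamma=1.90$ for $N=4$, in [3] are therefore not the asymptotic values.

With the mean velocity $(v_1+v_2)/2$, equation (8) is the standard conformal form [13] with $c=1$ and lowest scaling dimension $1/2N$. This confirms the spectral picture proposed in [6] and explains why the Ising test in [3] failed. More generally, part (a) shows that the lowest level of charge $|Q|\le N/2$ has dimension $Q^2/2N$. Part (d) shows that every closing bond with $0<|a|\le1$ acts as an ordinary defect, whose energy diverges logarithmically as the chain is opened.

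For $N\ge5$ the constants can be evaluated by expanding $\phi$ in powers of $e^{-N\theta}$. The map (3) multiplies $e^{-k\theta}$ by $W(k)$, and
$$\int_{\theta_F}^\infty we^{-k\theta}d\theta=\frac{w_FW(k)e^{-k\theta_F}}{k-1}.$$
Summing the first few terms by hand gives the following values, shown beside the published data.

| $N$ | $e_\infty$ | Extrapolation in [3] | $v_1$ | $v_2$ | Limit (9) | $\mathcal C_L$ in [3] |
|---|---|---|---|---|---|---|
| 5 | −1.3281 | −1.3280(2) | 0.937 | 1.362 | 0.2734 | 0.273401 ($L=14$) |
| 6 | −1.4193 | −1.4192(2) | 0.773 | 1.109 | 0.1954 | 0.194816 ($L=12$, rising) |
| 8 | −1.5482 | −1.5482(1) | 0.610 | 0.810 | 0.1309 | 0.115650 ($L=11$) |

The specific heats listed in [3] for $N=7$ and $8$ lie about $0.015$ below (9). The same offset is already present for $N=8$ at $L=2$. There the ground-state energy is
$$E_0=-\lambda^{1/2}\Big[3y+\sqrt{y^2+8+8\sqrt2}\Big]^{1/2},\qquad y=\lambda+\lambda^{-1},$$
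which gives $\mathcal C_2=0.1074$ against the listed $0.0921$. This points to a systematic error in those two columns.

We have not shown that every level allowed by (7) occurs, and we have not determined the multiplicities of excited levels. The rate of convergence in (8), and the extension to the rest of the critical phase found in [6], also remain to be established.
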